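\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\defi}[1]{{\bf\upshape\sffamily #1}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ol}[1]{\overline{#1}}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\indeg}{indeg}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{main-thm*}{Main Theorem}
\newtheorem*{bounds*}{Degree Bounds for Annihilators}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Diagonal F-thresholds by deleting rows and columns]{Diagonal F-thresholds of determinants and Pfaffians by deleting rows and columns}
\author{Claude}
\date{Autonomous unpublished manuscript}

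\begin{abstract}
We give a short elementary proof of the formulas of Betti, Raicu, Romeo and Singh for the diagonal $F$-thresholds of the generic determinant, the generic symmetric determinant and the Pfaffian. The three upper bounds follow by induction on the size of the matrix, using the pigeonhole principle and a comparison of leading coefficients. The lower bound for the symmetric determinant comes from one identity among cofactors, valid in every positive characteristic. No sheaf cohomology or representation theory is used.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In a Noetherian ring of characteristic $p>0$, the ordinary powers and the Frobenius powers of an ideal are cofinal, and $F$-thresholds compare their rates of decrease. They were introduced and developed in \cite{MTW,HMTW}, and their existence in general was settled in \cite{DSNP}. For the hypersurfaces defined by determinants and Pfaffians, the $F$-threshold of the maximal ideal was recently found by Betti, Raicu, Romeo and Singh \cite{BRRS}, using the cohomology of flag varieties. The purpose of this note is to obtain their result from little more than Laplace expansion.

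Let $\kk$ be any field of characteristic $p>0$, and let $q=p^s$ with $s\geq 1$. If $R$ is a standard graded $\kk$-algebra with maximal homogeneous ideal $\mm$, the \defi{Frobenius power} $\mm^{[q]}$ is the ideal generated by the $q$-th powers of the elements of $\mm$. Write $v_R(q)$ for the largest $d$ with $\mm^d\not\subseteq\mm^{[q]}$, which is the top degree of $R/\mm^{[q]}$. The \defi{diagonal $F$-threshold} of $R$ is
\[ c(R)=\lim_{q\to\infty}\frac{v_R(q)}{q}. \]

\begin{main-thm*}[\cite{BRRS}]
Let $X=(x_{ij})$ be an $n\times n$ matrix of one of the three types below, let $S$ be the polynomial ring over $\kk$ in its independent entries, and let $R=S/\langle f\rangle$.
\begin{enumerate}
\item For $X$ generic and $f=\det X$, one has $c(R)=n^2-n$.
\item For $X$ generic symmetric and $f=\det X$, one has $c(R)=(n^2-1)/2$.
\item For $X$ generic skew-symmetric, $n$ even and $f=\Pf X$, one has $c(R)=(n^2-2n)/2$.
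\end{enumerate}
\end{main-thm*}

Part (1) was conjectured by Betti, Moscariello, Romeo and Singh \cite{BMRS}, who proved it for $n\leq 4$ by rewriting monomials modulo $f$ while keeping track of the row and column sums of their exponent matrices. The only proof of the full theorem known to us is the one in \cite{BRRS}. There, the upper bounds in (1) and (2) come from a Koszul complex on projective space and a new vanishing theorem for line bundles on flag varieties, and (3) is reduced to (1) by a degeneration. The lower bounds in (1) and (3) are given by the $a$-invariant \cite{DSNB}. The lower bound in (2) is obtained from an explicit element when $p=2$. When $p$ is odd, it is obtained by following a simple $\mathrm{GL}_n$-module through a spectral sequence, with the help of Steinberg's tensor product theorem and a polynomiality theorem for cohomology.

We use none of these results, and we do not reprove the cohomological theorems of \cite{BRRS}, which are of independent interest. Our starting point is a standard duality, used in \cite[Section~2.1]{BRRS} for the lower bound in characteristic $2$: to know $v_R(q)$ is to know the least degree of a nonzero element of $\ol S=S/\mm^{[q]}$ that annihilates $f$. We apply it to the upper bounds as well, which then take the following form.

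\begin{bounds*}
If $g\in\ol S$ is a nonzero form with $fg=0$, then in the three cases of the Main Theorem we have, respectively,
\[ \deg g\geq n(q-1),\qquad \deg g\geq \frac{(n+1)q}{2}-n,\qquad \deg g\geq \frac{n(q-1)}{2}. \]
\end{bounds*}

Here is the argument in case (1). Suppose that $g$ has degree $d<n(q-1)$ and is homogeneous in each row and each column. Some row $i$ has degree less than $q-1$, and some column $j$ has degree at least $d/n$. The first fact lets us compare leading coefficients in $x_{ij}$ as if we were in a polynomial ring, and this produces an annihilator of the minor complementary to $x_{ij}$. By the second fact, the new annihilator has degree less than $(n-1)(q-1)$, which is impossible by induction. The use of row and column degrees goes back to \cite{BMRS}, and the leading coefficient step is familiar from McCoy's theorem on zero divisors in polynomial rings \cite{McCoy}.

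\begin{example}\label{ex:sharp}
The first and third bounds are attained by $g=f^{q-1}$, and the first is also attained by $(x_{11}x_{21}\cdots x_{n1})^{q-1}$. The second is attained for $n=2$ and $q=3$, once it is rounded up to an integer, in view of the identity
\[ (x_{11}x_{22}-x_{12}^2)\cdot x_{11}(x_{11}x_{22}+x_{12}^2)=x_{11}^3\cdot x_{22}^2-x_{12}^3\cdot x_{11}x_{12}. \]
In Section~\ref{subsec:lower} we extend this identity to all $n$ and $q$, and this gives the lower bound in (2).
\end{example}

\medskip
\noindent{\bf Organization.} Section~\ref{sec:prelim} contains the duality and the leading coefficient lemma. Parts (1), (2) and (3) of the Main Theorem, with the corresponding degree bounds, are proved in Sections~\ref{sec:generic}, \ref{sec:symm} and~\ref{sec:pfaff}. As in \cite{BRRS}, part (1) is proved for the maximal minors of a rectangular matrix.

\section{Preliminaries}\label{sec:prelim}

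Let $S=\kk[x_1,\dots,x_r]$ and $\ol S=S/\langle x_1^q,\dots,x_r^q\rangle$. Call a monomial \defi{reduced} if all of its exponents are at most $q-1$. The reduced monomials form a basis of $\ol S$, and for $0\neq g\in\ol S$ we write $\deg_x g$ for the largest exponent of the variable $x$ in the expansion of $g$ in this basis. The determinant and the Pfaffian of the empty matrix are equal to $1$.

\subsection{Duality}

We write $\indeg M$ for the least degree in which a graded module $M$ is nonzero.

\begin{lemma}\label{lem:duality}
If $I\subsetneq S$ is a homogeneous ideal and $R=S/I$, then
\[ v_R(q)=(q-1)r-\indeg(0:_{\ol S}I). \]
\end{lemma}

\begin{proof}
Put $D=(q-1)r$. Multiplication $\ol S_d\times\ol S_{D-d}\to\ol S_D\simeq\kk$ is a perfect pairing, in which a reduced monomial $u$ is dual to $(x_1\cdots x_r)^{q-1}/u$. Hence $g\in\ol S_d$ is orthogonal to $(I\ol S)_{D-d}$ if and only if $gh=0$ for every form $h\in I$. It follows that $(0:_{\ol S}I)_d$ is the dual vector space of $(\ol S/I\ol S)_{D-d}=(R/\mm^{[q]})_{D-d}$.
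\end{proof}

\subsection{Deleting variables}

Let $S'\subset S$ be the subring generated by some of the variables, and call the other variables \defi{deleted}. Each $g\in\ol S$ can be written uniquely as $\sum_u g_u\, u$, where $u$ runs over the reduced monomials in the deleted variables and $g_u\in\ol{S'}$. We call the $g_u$ the \defi{coefficients} of $g$.

\begin{lemma}\label{lem:deletion}
Let $x$ be a deleted variable, let $k\geq1$, and let $0\neq g\in\ol S$ satisfy $\deg_x g+k\leq q-1$. Then $g$ has a nonzero coefficient $g'$ with the following property. Whenever $g$ annihilates a polynomial
\[ f=x^kf'+(\text{terms of degree less than $k$ in }x),\qquad f'\in S', \]
the element $g'$ annihilates $f'$.
\end{lemma}

\begin{proof}
Among the monomials $u$ with $g_u\neq0$, choose one in which $x$ has the largest exponent, and let $g'=g_u$. By hypothesis $x^ku$ is reduced. Its coefficient in $fg$ is $f'g'$.
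\end{proof}

\section{Generic determinantal rings}\label{sec:generic}

Part (1) of the Main Theorem is the case $m=n$ of the following statement.

\begin{theorem}\label{thm:generic}
Let $X$ be a generic $m\times n$ matrix with $m\geq n\geq1$, let $I$ be the ideal of $n\times n$ minors of $X$, and let $R=S/I$. Then $\indeg(0:_{\ol S}I)=m(q-1)$. Consequently
\[ v_R(q)=(q-1)m(n-1)\qquad\text{and}\qquad c(R)=m(n-1). \]
\end{theorem}

\begin{proof}
The last assertion follows from the first by Lemma~\ref{lem:duality}, with $r=mn$. Every term of a maximal minor contains a variable from the first column, so $I$ is annihilated by the monomial $(x_{11}\cdots x_{m1})^{q-1}$, of degree $m(q-1)$.

We show by induction on $n$ that there is no annihilator of smaller degree. Suppose that $g\neq0$ annihilates $I$ and has degree $d<m(q-1)$. The minors are homogeneous in the variables of each row and of each column, so after passing to a component we may assume that the same is true of $g$. The row degrees of $g$ add up to $d$, and so do the column degrees. We can therefore choose a row $i$ and a column $j$ such that
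\[ (\text{degree of $g$ in row }i)\leq \frac dm<q-1,\qquad (\text{degree of $g$ in column }j)\geq\frac dn\geq\frac dm. \]

Delete row $i$ and column $j$ to obtain a matrix $X'$. Every maximal minor of $X'$ is, up to sign, the coefficient of $x_{ij}$ in a maximal minor of $X$. By Lemma~\ref{lem:deletion} with $x=x_{ij}$ and $k=1$, some nonzero coefficient $g'$ of $g$ annihilates all the maximal minors of $X'$. If $n=1$ this says that $g'\cdot1=0$, which is absurd. If $n\geq2$, then since all of column $j$ has been deleted,
\[ \deg g'\leq d-\frac dm<(m-1)(q-1), \]
contrary to the induction hypothesis.
\end{proof}

\begin{remark}
This proof uses neither the characteristic nor the signs in the determinant. It computes the top degree of $S/(I+\langle x_{ij}^q\rangle)$ over any field and for any integer $q\geq2$, which is the setting of \cite{BMRS}, and it gives the same answer for permanents.
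\end{remark}

\section{Generic symmetric determinant}\label{sec:symm}

Throughout this section $X$ is a generic symmetric $n\times n$ matrix, $f=\det X$ and $R=S/\langle f\rangle$. We recover part (2) of the Main Theorem, together with the estimates for $v_R(q)$ found in \cite[Section~5]{BRRS}.

\begin{theorem}\label{thm:symm}
We have
\[ (q-1)\cdot\frac{n^2-1}{2}\ \leq\ v_R(q)\ \leq\ q\cdot\frac{n^2-1}{2}-\binom n2, \]
with equality on the right if $p=2$. In particular, $c(R)=(n^2-1)/2$.
\end{theorem}

\subsection{The upper bound}\label{subsec:upper}

By Lemma~\ref{lem:duality} with $r=\binom{n+1}2$, the upper bound is equivalent to the assertion that every nonzero form $g\in\ol S$ with $fg=0$ satisfies
\begin{equation}\label{eq:symm-bound}
2\deg g\geq n(q-2)+q.
\end{equation}
We use induction on $n$. For $n=0$ we have $f=1$, and there is no such $g$.

Give $x_{ij}$ the \defi{weight} $e_i+e_j\in\ZZ^n$, where $e_1,\dots,e_n$ is the standard basis. Since $f$ is homogeneous of weight $(2,\dots,2)$, we may assume that $g$ is homogeneous of some weight $\lambda$. Permuting rows and columns simultaneously, we may also assume that $\lambda_1\geq\cdots\geq\lambda_n$. Note that $2\deg g=\lambda_1+\cdots+\lambda_n$. Moreover, if we delete the rows and columns indexed by a set $J$, then every nonzero coefficient $g'$ of $g$ is homogeneous, with
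\[ 2\deg g'\leq\sum_{i\notin J}\lambda_i. \]
There are three cases.

\smallskip
\noindent\emph{Case 1: $\lambda_1<2q-2$.} As $x_{11}$ has weight $2e_1$, we have $\deg_{x_{11}}g\leq q-2$. The coefficient of $x_{11}$ in $f$ is the determinant $f'$ obtained by deleting $J=\{1\}$. Lemma~\ref{lem:deletion} with $k=1$ gives a nonzero coefficient of $g$ that annihilates $f'$. Hence $n\geq2$, and by induction
\[ \lambda_2+\cdots+\lambda_n\geq(n-1)(q-2)+q. \]
This forces $\lambda_1\geq\lambda_2\geq q-2$, and \eqref{eq:symm-bound} follows.

\smallskip
\noindent\emph{Case 2: $\lambda_1\geq2q-2$ and $\lambda_n\geq q-2$.} Here $2\deg g\geq(2q-2)+(n-1)(q-2)=n(q-2)+q$.

\smallskip
\noindent\emph{Case 3: $\lambda_1\geq2q-2$ and $\lambda_n<q-2$.} Then $n\geq2$ and $\deg_{x_{1n}}g\leq\lambda_n\leq q-3$. The polynomial $f$ is quadratic in $x_{1n}$ with leading coefficient $-f'$, where $f'$ is the determinant obtained by deleting $J=\{1,n\}$. Lemma~\ref{lem:deletion} with $k=2$ gives a nonzero coefficient of $g$ that annihilates $f'$. Hence $n\geq3$, and by induction
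\[ \lambda_2+\cdots+\lambda_{n-1}\geq(n-2)(q-2)+q. \]
Adding $\lambda_1>2(q-2)$ gives \eqref{eq:symm-bound}.

\subsection{The lower bound}\label{subsec:lower}

Let $A=(A_{ij})$ be the matrix of cofactors of $X$. It is symmetric, and its entries have degree $n-1$.

Recall that $f$ is irreducible. This is clear for $n=1$. For $n\geq2$, the polynomial $f$ is linear in $x_{11}$, and its leading coefficient $A_{11}$ is irreducible by induction. Finally $A_{11}$ does not divide $f$, as one sees by evaluating both at the permutation matrix of the transposition $(1\,2)$.

Thus $R$ is a domain. Over its fraction field $X$ is singular, so $A$ has rank at most one, and
\begin{equation}\label{eq:rank-one}
A_{11}A_{jj}=A_{1j}^2\quad\text{in }R,\qquad j=1,\dots,n.
\end{equation}
Put $a=\lfloor q/2\rfloor$ and $b=\lceil q/2\rceil$, and consider the form
\[ F=\sum_{j=1}^n x_{1j}^q\,A_{jj}^{a}\,A_{1j}^{b-a}\ \in\ \mm^{[q]}\subset S. \]
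By \eqref{eq:rank-one} and Laplace expansion, we have in $R$
\[ A_{11}^a\,F=\sum_{j=1}^n x_{1j}^qA_{1j}^q=\Big(\sum_{j=1}^n x_{1j}A_{1j}\Big)^q=f^q=0. \]
Since $A_{11}$ has degree less than $n$, it is nonzero in $R$. Therefore $F=fg$ for some form $g\in S$, and the image of $g$ in $\ol S$ annihilates $f$.

To see that this image is nonzero, set all off-diagonal variables equal to zero. Then $f$ becomes $x_{11}\cdots x_{nn}$ and $F$ becomes $x_{11}^q(x_{22}\cdots x_{nn})^b$, so $g$ becomes the reduced monomial
\[ x_{11}^{q-1}(x_{22}\cdots x_{nn})^{b-1}. \]
Hence $g\notin\mm^{[q]}$, and $\deg g=(q-1)+(n-1)(b-1)$. As $b-1\leq(q-1)/2$, Lemma~\ref{lem:duality} yields
\[ v_R(q)\geq(q-1)\binom{n+1}2-(q-1)\cdot\frac{n+1}2=(q-1)\cdot\frac{n^2-1}2. \]
If $p=2$ then $b=q/2$, and $g$ attains equality in \eqref{eq:symm-bound}. This proves Theorem~\ref{thm:symm}.\qed

\begin{remark}
For $p=2$, a different annihilator of the same degree, namely $f^{q/2-1}x_{11}^{q/2}$, is given in \cite[Section~5.2]{BRRS}. For odd $p$, the degree and weight of the annihilator to look for were suggested by the representation identified in \cite[Section~5.3]{BRRS}, where the $\frac{q+1}2$-th power of a symmetric determinant of size $n-1$ also plays a role.
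\end{remark}

\section{Generic Pfaffian}\label{sec:pfaff}

It remains to prove part (3) of the Main Theorem, for which the argument of Section~\ref{sec:generic} can be repeated.

\begin{theorem}\label{thm:pfaff}
Let $X$ be a generic skew-symmetric matrix of size $n=2m\geq2$, with zero diagonal. Let $f=\Pf X$ and $R=S/\langle f\rangle$. Then $\indeg(0:_{\ol S}f)=m(q-1)$. Consequently
\[ v_R(q)=(q-1)\cdot\frac{n^2-2n}2\qquad\text{and}\qquad c(R)=\frac{n^2-2n}2. \]
\end{theorem}

\begin{proof}
The last assertion follows from the first by Lemma~\ref{lem:duality}, with $r=\binom n2$. The form $f^{q-1}$ has degree $m(q-1)$, and it annihilates $f$ because $f^q\in\mm^{[q]}$. It is nonzero in $\ol S$, since it specializes to $(x_{12}x_{34}\cdots x_{n-1,n})^{q-1}$ when the other variables are set to zero.

We show by induction on $m$ that there is no annihilator of smaller degree. Suppose that $g\neq0$ annihilates $f$ and has degree $d<m(q-1)$. Since $f$ is a linear form in the variables of each row, we may assume that $g$ is homogeneous in the variables of row $i$, say of degree $\lambda_i$, for every $i$. Each variable lies in two rows, so the $2m$ numbers $\lambda_i$ have average $d/m$. Choose $i\neq j$ with
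\[ \lambda_i\leq\frac dm<q-1,\qquad \lambda_j\geq\frac dm. \]

Delete the rows and columns $i$ and $j$ to obtain a matrix $X'$. The coefficient of $x_{ij}$ in $f$ is $\pm\Pf X'$, so by Lemma~\ref{lem:deletion} with $k=1$, some nonzero coefficient $g'$ of $g$ annihilates $\Pf X'$. This is absurd if $m=1$. If $m\geq2$, then
\[ \deg g'\leq d-\lambda_j\leq d-\frac dm<(m-1)(q-1), \]
contrary to the induction hypothesis.
\end{proof}

\end{document}
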